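\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title[Existential closedness with derivatives]{Existential closedness with derivatives for almost all twists of the modular $j$ function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existential closedness conjecture with derivatives predicts which systems of polynomial equations in $z$, $j(z)$, $j'(z)$ and $j''(z)$ have solutions. It is known for one unknown. We prove that, in any number of unknowns, every system without an overdetermined subsystem is solvable after almost every twist. A twist translates each unknown and rescales the Eisenstein series $E_2$, and it leaves the values of $j$ and $j'$ unchanged. For systems involving only $j$ and $j'$, the translation alone suffices.
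\end{abstract}

\maketitle

\section{Introduction}

Zilber's work on complex exponentiation \cite{zilber} suggests that a system of equations involving a classical transcendental function should be solvable unless it is overdetermined. For the modular $j$ function, the first general result of this kind was obtained by Eterovi\'c and Herrero \cite{EH}. They treated subvarieties of $\C^{2n}$ that dominate the space of arguments, and they raised the problem of including derivatives. Aslanyan and Kirby \cite{AK} then formulated two existential closedness conjectures, one for $j$ and one for the triple $(j,j',j'')$. Aslanyan \cite{aslanyan} has recently proved the first, after showing that $j$ must be extended to the lower half-plane by $j(z)=j(-z)$ for it to be true.

The second conjecture \cite[Conjecture 1.6]{AK} says that every \emph{broad} and \emph{free} subvariety of $(\C^4)^n$ meets the $n$-th power of the graph of $(j,j',j'')$. Here, broad means that the projection to any $k$ of the $n$ blocks has dimension at least $3k$. Free means that no coordinate is constant, and that there are no modular relations between arguments or between values of $j$. Much less is known about this conjecture. Aslanyan, Eterovi\'c and Mantova \cite{AEM} proved it for $n=1$, some special equations involving $j'$ are solved in \cite{EH} and \cite{gallinaro}, and an analogue in differential fields is proved in \cite{AEK}. For arbitrary $n$, Aslanyan and Kirby \cite{AK} showed that the variety meets the \emph{union} of the transforms of the graph by a dense subgroup of $\mathrm{GL}_2(\C)^n$.

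That last result is local, and it gives no control over which transform is met. This leads to the two questions studied here:
\begin{enumerate}
\item[1.] Does every broad variety come arbitrarily close to the graph of $(j,j',j'')$?
\item[2.] Does every broad variety meet a \emph{single} perturbed graph, when the perturbation is chosen at random?
\end{enumerate}
We answer both positively, for an explicit family of perturbations with two parameters per block. We do not prove the unperturbed conjecture.

\subsection{Main results}
It is convenient to use the normalized Eisenstein series $E_2,E_4,E_6$ in place of $j,j',j''$. We extend them from the upper half-plane $\HH$ to $\C\setminus\R$ by $E_{2k}(-z)=(-1)^kE_{2k}(z)$. On both half-planes we have
\begin{equation}\label{eq:jE}
j=\frac{1728E_4^3}{E_4^3-E_6^2},\qquad
j'=-2\pi\iu\,\frac{E_6}{E_4}\,j,\qquad
j''=2\pi\iu\left(\frac{E_2}{6}-\frac{2E_6}{3E_4}-\frac{E_4^2}{2E_6}\right)j'.
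\end{equation}
Write $x=(P,Q,R)$ for a point of $\C^3$ and put $\Delta(x):=Q^3-R^2$. The formulas \eqref{eq:jE} define an isomorphism from $\{QR\Delta\neq0\}$ onto $\{(y,y',y''):y(y-1728)y'\neq0\}$, so the conjecture can be read in either system of coordinates.

For $\lambda$ in $\C^\times$ put $E^\lambda:=(\lambda E_2,E_4,E_6)$. A \emph{twist} is a pair $(a,\lambda)$ in $\C^n\times(\C^\times)^n$, and the corresponding twisted graph is
$$G_{a,\lambda}:=\left\{\big(\zeta_i+a_i,\,E^{\lambda_i}(\zeta_i)\big)_{i=1}^n:\zeta_1,\ldots,\zeta_n\in\C\setminus\R\right\}.$$
The coordinates in the $i$-th block of $(\C\times\C^3)^n$ are denoted by $(z_i,x_i)$.

\begin{thm}\label{th:main}
Let $V\subseteq(\C\times\C^3)^n$ be an irreducible broad variety on which no $\Delta(x_i)$ vanishes identically, and let $U$ be a non-empty Zariski open subset of $V$. Then $U\cap G_{a,\lambda}\neq\emptyset$ for all twists $(a,\lambda)$ in an open set of full Lebesgue measure.
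\end{thm}

The hypothesis on $\Delta$ is necessary, since $E_4^3-E_6^2$ has no zeros. We assume nothing about the projection of $V$ to the arguments, or about its behaviour at infinity. In particular, the theorem applies to systems in which $j$, $j'$ and $j''$ are composed with one another.

The parameter $\lambda$ affects only the second derivative, so it disappears from the next result.

\begin{thm}\label{th:first}
Let $V\subseteq(\C^3)^n$ be an irreducible variety, with coordinates $(z_i,y_i,y_i')$, whose projection to any $k$ blocks has dimension at least $2k$. Assume that no $y_i(y_i-1728)y_i'$ vanishes identically on $V$, and let $U$ be a non-empty Zariski open subset of $V$. Then, for all $a$ in an open subset of $\C^n$ of full measure, $U$ contains a point of the form $\big(z_i,\,j(z_i-a_i),\,j'(z_i-a_i)\big)_{i=1}^n$.
\end{thm}

Taking twists close to the trivial one answers the first question.

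\begin{cor}\label{cor:approx}
Let $V\subseteq(\C^4)^n$ be an irreducible broad variety, with coordinates $(z_i,y_i,y_i',y_i'')$, on which no $y_i(y_i-1728)y_i'$ vanishes identically. For every $\eta>0$ there are a point of $V$ and $\zeta$ in $(\C\setminus\R)^n$ such that, for all $i$,
$$y_i=j(\zeta_i),\qquad y_i'=j'(\zeta_i),\qquad |z_i-\zeta_i|<\eta,\qquad |y_i''-j''(\zeta_i)|\leq\eta\,|E_2(\zeta_i)j'(\zeta_i)|.$$
\end{cor}

When the arguments are independent, and the system is not overdetermined for fixed values of them, no translation is needed. This gives a counterpart with derivatives of \cite[Theorem 1.1]{EH}.

\begin{thm}\label{th:dominant}
Let $V$ and $U$ be as in Theorem \ref{th:main}. Assume that $z_1,\ldots,z_n$ are algebraically independent on $V$, and that any $k$ of the triples $x_i$ generate a field of transcendence degree at least $2k$ over $\C(z_1,\ldots,z_n)$. Then, for almost every $\lambda$, the projection of $U\cap G_{0,\lambda}$ to the arguments is Zariski dense in $\C^n$.
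\end{thm}

As in \cite{EH}, \cite{AEM} and \cite{aslanyan}, we find solutions by using large elements of $\mathrm{SL}_2(\Z)$ to move arguments towards the real line. With derivatives this sends the values to infinity, where $V$ may degenerate. Moreover, the values remain on a real analytic subset of $\C^3$ of real codimension two. We deal with the first difficulty by choosing a divisor at infinity with the help of twisted cubics, which imitate the graph near a cusp. We deal with the second by a cup product argument. Transversality comes from choosing, for each unknown, the half-plane in which it lies. The proofs use neither the Ax--Schanuel theorem nor homogeneous dynamics.

\subsection{Structure of the paper}
In \S\ref{sec:background} we fix notation and prove some elementary lemmas, and in \S\ref{sec:examples} we give a few examples. In \S\ref{sec:real} we solve the real analytic equations mentioned above. The divisor at infinity is constructed in \S\ref{sec:divisor}. These two ingredients are combined in \S\ref{sec:near} to prove Proposition \ref{prop:near}, the main analytic result. Theorem \ref{th:main} is proved in \S\ref{sec:main}, and the other results in \S\ref{sec:others}. In \S\ref{sec:further} we explain what separates our theorem from the full conjecture.

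\section{Background material and notation}\label{sec:background}

From now on, varieties are irreducible and locally closed. We write $\iu$ for the imaginary unit and put $E:=E^1$. For a scalar $\rho$ we put
$$\rho\cdot(P,Q,R):=(\rho P,\rho^2Q,\rho^3R),$$
so that $E(-z)=(-1)\cdot E(z)$. The standard facts on Eisenstein series that we use can be found in \cite{zagier}.

\subsection{Transcendence bases}
We need the following case of Rado's theorem on independent transversals \cite{rado}, applied with each set repeated $r$ times.

\begin{thm}[Rado]\label{th:rado}
Let $S_1,\ldots,S_n$ be finite subsets of an extension of a field $K$. Assume that the union of any $k$ of them has transcendence degree at least $rk$ over $K$. Then one can choose $r$ elements from each $S_i$ so that the $rn$ chosen elements are algebraically independent over $K$.
\end{thm}

We apply this to the blocks of coordinates on a variety. If the chosen coordinates do not form a transcendence basis, we can complete them to one, give general constant values to the additional coordinates, and take an irreducible component. On the resulting subvariety the chosen coordinates do form a transcendence basis. We call this \emph{cutting down} the variety.

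\begin{lem}\label{lem:cubics}
Let $Y\subseteq(\mathbb{A}^3)^k$ be a variety over a field of characteristic zero, with a transcendence basis consisting of two coordinates from each block. Let $\kappa_1,\ldots,\kappa_k$ be non-zero scalars. Then the map
$$Y\times\mathbb{A}^k\to(\mathbb{A}^3)^k,\qquad (x,t)\mapsto\big(x_i-(\kappa_it_i,t_i^2,t_i^3)\big)_{i=1}^k$$
is dominant.
\end{lem}
\begin{proof}
At a general point, the tangent space of $Y$ has a complement spanned by one coordinate vector from each block. The Jacobian of the map is therefore a non-zero multilinear form, evaluated at the vectors $(\kappa_i,2t_i,3t_i^2)$. As $t_i$ varies these vectors span the $i$-th block, so the Jacobian is not identically zero.
\end{proof}

\subsection{Rows}\label{subsec:rows}
The map
\begin{equation}\label{eq:X}
X(\tau,w,u):=w^2\cdot\left(E_2(\tau)+\frac{6u}{\pi\iu},\,E_4(\tau),\,E_6(\tau)\right)
\end{equation}
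is a local biholomorphism from $\HH\times\C^\times\times\C$ onto $\{\Delta\neq0\}$. The pair $(Q,R)$ determines $(\tau,w)$ up to the usual action of $\mathrm{SL}_2(\Z)$. We define the \emph{row} of $(\tau,w,u)$ as
$$(c,d):=w\,(u,\,1-u\tau).$$
These functions also appear in \cite{AK}. Since $w=c\tau+d$, the functions $\tau,c,d$ are local coordinates. A direct computation gives
\begin{equation}\label{eq:form}
\dd c\wedge\dd d=w^2\,(\dd u+u^2\dd\tau)\wedge\left(\frac{\dd w}{w}-u\,\dd\tau\right).
\end{equation}
For a sign $\sigma$ in $\{1,-1\}$, let $\sqrt\sigma$ be $1$ or $\iu$, respectively. The transformation laws of the Eisenstein series say the following.
\begin{itemize}
\item[(R1)] If the row of $(\tau,w,u)$ is $\sqrt\sigma$ times the bottom row of a matrix $\gamma$ in $\mathrm{SL}_2(\Z)$, then $X(\tau,w,u)=E(\sigma\gamma\tau)$.
\end{itemize}
Solving $w=c\tau+d$ for real, or for purely imaginary, $c$ and $d$ gives:
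\begin{itemize}
\item[(R2)] The row of $(\tau,w,u)$ lies in $\sqrt\sigma\,\R^2$ if and only if $u=\dfrac{1-\sigma\overline w/w}{2\iu\im\tau}$.
\end{itemize}

\subsection{Two approximation lemmas}

\begin{lem}\label{lem:matrices}
For every vector $r$ in $\R^2$ of sufficiently large norm $H$, there is a matrix in $\mathrm{SL}_2(\Z)$ with bottom row $r+O(H^{3/4})$ and top row $O(H^{1/2})$. The implied constants are absolute.
\end{lem}
\begin{proof}
If $M$ is a large integer, then every interval of length $M^{1/2}$ contains an integer prime to $M$. Indeed, by inclusion--exclusion the number of such integers is $M^{-1/2}\varphi(M)+O(2^{\omega(M)})$, and both $M/\varphi(M)$ and $2^{\omega(M)}$ are $M^{o(1)}$.

Put $N:=\lfloor H^{1/2}\rfloor$. Rounding the larger coordinate of $r/N$, and applying this remark to the other one, we get a primitive vector $r/N+O(H^{1/4})$. It is the top row of a matrix in $\mathrm{SL}_2(\Z)$ with entries $O(H^{1/2})$. Now add $N$ times the top row to the bottom row.
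\end{proof}

\begin{lem}\label{lem:newton}
Fix a ball $\mathbb{B}$ in $\C^N$ and positive constants $C,\eta$. The following holds for all large $L$. Let $F,F_1:\mathbb{B}\to\C^N$ be holomorphic, with $\|F\|\leq L^C$ and $\|F_1-F\|\leq e^{-\eta L}$. Assume that $F$ has a zero in the concentric ball of half the radius, at which $|\det\dd F|\geq L^{-C}$. Then $F_1$ has a zero in $\mathbb{B}$ at which its differential is invertible.
\end{lem}
\begin{proof}
Let $M$ be the inverse of $\dd F$ at the given zero. By Cauchy's estimates and Cramer's rule, $M$ and the second derivatives of $F$ near the zero are bounded by a fixed power of $L$. Also, $\dd F_1-\dd F=O(e^{-\eta L})$ there. Hence $\mathrm{id}-MF_1$ maps the closed ball of radius $e^{-\eta L/2}$ around the zero to itself, with differential of norm at most $1/2$. Its fixed point has the required properties.
\end{proof}

\section{Some simple examples}\label{sec:examples}

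\begin{ex}
The variety $\{z_1=z_2,\ Q_1=Q_2+1\}$ is broad, and it misses $G_{a,\lambda}$ whenever $a_1=a_2$. Thus, without a freeness hypothesis, some twists must be excluded in Theorem \ref{th:main}.
\end{ex}

\begin{ex}\label{ex:signs}
Let $V=\{Q_1=4Q_2,\ R_1=8R_2\}$. Twists have no effect on these equations. If $\zeta_1,\zeta_2$ were a solution in a single half-plane, we would have $\Z+\Z\zeta_2=\sqrt2\,(\Z+\Z\zeta_1)$. This is impossible, because no lattice contains both $1$ and $\sqrt2$. On the other hand, $(\zeta_1,\zeta_2)=(\iu/\sqrt2,-\iu\sqrt2)$ is a solution. So the half-planes have to be chosen with care, even when the arguments are independent.
\end{ex}

\begin{ex}\label{ex:cusp}
Let $n=1$ and $V=\{\Delta=1\}$. If $(Q,R)$ tends to infinity on $V$, then so does $j=1728Q^3$. Large solutions therefore cannot be found by applying modular transformations to a fixed compact subset of $\HH$.
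\end{ex}

\section{On certain real analytic equations involving Eisenstein series}\label{sec:real}

Let $E_2^*(\tau):=E_2(\tau)-3/(\pi\im\tau)$, which transforms like a modular form of weight two. In the coordinates $(P,Q,R)$, the condition in (R2) reads $P=p^\sigma(Q,R)$, where
$$p^\sigma\big(w^4E_4(\tau),w^6E_6(\tau)\big):=w^2E_2^*(\tau)+\frac{3\sigma|w|^2}{\pi\im\tau}.$$
This is a well defined real analytic function on $\{\Delta\neq0\}\subset\C^2$. Taking $\tau$ in the standard fundamental domain, we see that
\begin{equation}\label{eq:cusp}
p^\sigma(Q,R)=(1+o(1))\,R/Q\quad\text{uniformly as }Q^3/\Delta\to\infty.
\end{equation}
Hence $p^\sigma$ extends continuously to $\C^2\setminus\{0\}$, with the non-zero value $R/Q$ on $\{\Delta=0\}$.

\begin{lem}\label{lem:Z}
The zero set $Z^\sigma$ of $p^\sigma$ is non-empty. Near each of its points there are holomorphic coordinates on $\C^2$ in which it becomes $\R^2$. In particular, it is Zariski dense in $\C^2$.
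\end{lem}
\begin{proof}
If $\alpha^3+\beta^2\neq0$, then $t\mapsto p^\sigma(t^2+\alpha,t^3+\beta)$ is continuous on $\C$. It is asymptotic to $t$ by \eqref{eq:cusp}, so it has a zero.

On the surface $P=0$ we have $u=v(\tau)$, where $v:=-\pi\iu E_2/6$. Ramanujan's equation for $E_2$ gives
\begin{equation}\label{eq:ramanujan}
v'+v^2=(\pi\iu/6)^2E_4.
\end{equation}
By \eqref{eq:form}, the functions $c,d$ are local coordinates on this surface wherever $Q\neq0$. In these coordinates $Z^\sigma$ is $\sqrt\sigma\,\R^2$. Finally, $Q$ does not vanish on $Z^\sigma$, because $E_2^*$ vanishes at the zeros of $E_4$.
\end{proof}

\begin{prop}\label{prop:real}
Let $Y\subseteq(\C^3)^k$ be a variety on which two coordinates from each block are algebraically independent, and let $\sigma_1,\ldots,\sigma_k$ be signs. Then, for almost every $\lambda$ in $\C^k$, there is a point of $Y$ with $(Q_i,R_i)\neq0$ and
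$$P_i=\lambda_i\,p^{\sigma_i}(Q_i,R_i)\quad\text{for all }i.$$
\end{prop}
\begin{proof}
After cutting down we may assume that $\dim Y=2k$. Define functions on $Y\times\C^k$ by
$$(\delta_i,\alpha_i,\beta_i):=x_i-(t_i,t_i^2,t_i^3).$$
They are algebraically independent by Lemma \ref{lem:cubics}. Choose a projective compactification $\mathcal{Y}$ of $Y\times\C^k$ on which $(\alpha,\beta)$, the functions $t_i$, and the maps $f_i:=[1:t_i:P_i]$ extend to morphisms into $\mathbb{P}^{2k}$, $\mathbb{P}^1$ and $\mathbb{P}^2$, respectively. Its boundary $\partial\mathcal{Y}$ has dimension less than $3k$.

For fixed $(\alpha,\beta)$ in $\C^{2k}$ with all $\alpha_i^3+\beta_i^2\neq0$, put
$$\phi_i(t):=p^{\sigma_i}(t^2+\alpha_i,\,t^3+\beta_i).$$
We claim that almost every $(\alpha,\beta)$ has the following properties.
\begin{enumerate}
\item[(i)] The fibre of $Y\times\C^k$ over $(\alpha,\beta)$ has a component $F$ of dimension $k$ on which $\delta_1,\ldots,\delta_k$ are algebraically independent.
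\item[(ii)] Each $\phi_i$ has only countably many zeros.
\item[(iii)] Let $T\subseteq\{1,\ldots,k\}$, and let $t_i^0$ be a zero of $\phi_i$ for each $i$ in $T$. Then the points of $\partial\mathcal{Y}$ over $(\alpha,\beta)$ with $t_i=t_i^0$ for $i$ in $T$ form an algebraic set of dimension less than $k-|T|$.
\end{enumerate}
Property (i) holds on a non-empty Zariski open set. For the other two, consider the set $N_T$ of points $(\alpha,\beta,(t_i)_{i\in T})$ with $(t_i^2+\alpha_i,t_i^3+\beta_i)\in Z^{\sigma_i}$ for $i$ in $T$. By Lemma \ref{lem:Z}, it is locally $\R^{2|T|}\times\C^{2k-|T|}$ in holomorphic coordinates. So it is a manifold of real dimension $4k$, and every proper algebraic subset meets it in a null set. Sard's theorem for the projection $N_{\{i\}}\to\C^{2k}$ gives (ii). The fibres of $\partial\mathcal{Y}\to\mathbb{P}^{2k}\times(\mathbb{P}^1)^T$ have dimension less than $k-|T|$ outside a proper algebraic subset of the target. The intersection of that subset with $N_T$ projects to a null subset of $\C^{2k}$, which gives (iii).

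Fix such a pair $(\alpha,\beta)$. By \eqref{eq:cusp}, the function $\Phi_i(s_0,s_1):=s_0\phi_i(s_1/s_0)$ extends continuously to $\C^2$, with $\Phi_i(0,s_1)=s_1$. It is homogeneous of degree one. Given $\lambda$, put
$$\ell_i:=\{[s_0:s_1:s_2]\in\mathbb{P}^2:s_2=\lambda_i\Phi_i(s_0,s_1)\}.$$
Subtracting $\lambda_i\Phi_i$ from the last coordinate is a homeomorphism of $\mathbb{P}^2$ that takes $\ell_i$ to a line. Hence $\mathbb{P}^2\setminus\ell_i$ is contractible.

Let $\overline F$ be the closure of $F$ in $\mathcal{Y}$, and let $h_i$ in $H^2(\overline F,\Z)$ be the pull-back under $f_i$ of the class of a line. By (i), for general constants $\delta_i$ the preimages of the lines $s_2=s_1+\delta_is_0$ have an isolated common point in $F$. Such a point persists when the lines are moved into general position, so $h_1\cdots h_k\neq0$. On the other hand, $h_i$ vanishes on the open set $\overline F\setminus f_i^{-1}(\ell_i)$. If these $k$ open sets covered $\overline F$, the cup product would vanish. We conclude that for every $\lambda$ there is a point $y$ in $\overline F$ with $f_i(y)\in\ell_i$ for all $i$.

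If $y\notin\partial\mathcal{Y}$, then $y$ gives the required point of $Y$. Suppose that $y\in\partial\mathcal{Y}$, and let $T$ be the set of indices $i$ for which $t_i(y)$ is finite and is a zero of $\phi_i$. Since $[0:0:1]\notin\ell_i$, we have $t_i(y)=s_1/s_0$, where $f_i(y)=[s_0:s_1:s_2]$. So for $i\notin T$ we have
$$\lambda_i=s_2/\Phi_i(s_0,s_1).$$
The right-hand side is a real analytic function of $y$ on each piece of a suitable finite algebraic stratification, because $\phi_i$ is real analytic outside a finite set. By (ii) and (iii), $T$ is a proper subset of $\{1,\ldots,k\}$, and $(\lambda_i)_{i\notin T}$ lies in a fixed countable union of smooth images of manifolds of real dimension less than $2(k-|T|)$. This can happen only for $\lambda$ in a null set.
\end{proof}

\section{A divisor at infinity}\label{sec:divisor}

\begin{defn}
A \emph{broad family} over a smooth variety $B$ is a variety $W\subseteq B\times(\C^3)^k$ such that $W\to B$ is smooth, no $\Delta(x_i)$ has a zero on $W$, and two coordinates from each block form a transcendence basis of $\C(W)$ over $\C(B)$.
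\end{defn}

Put $j_i:=1728Q_i^3/\Delta(x_i)$. The next lemma sends all the blocks to infinity in such a way that the limit is still broad. The set $I_\infty$ accounts for the behaviour in Example \ref{ex:cusp}.

\begin{lem}\label{lem:divisor}
Let $W$ be a broad family over $B$. There are a smooth morphism of varieties $(b,\eps):\mathcal{W}\to B\times\C$, with $D:=\{\eps=0\}$ non-empty and irreducible, and an open embedding of $\mathcal{W}\setminus D$ in $W\times\C^\times$ over $B\times\C$, with the following properties. For some partition $\{1,\ldots,k\}=I_0\cup I_1\cup I_\infty$ and some positive integers $m_i$:
\begin{enumerate}
\item If $i\in I_0\cup I_1$, then $\hat x_i=(\hat P_i,\hat Q_i,\hat R_i):=\eps^{2m_i}\cdot x_i$ is regular on $\mathcal{W}$, and $\Delta(\hat x_i)$ is a unit. On $D$, the function $\hat P_i$ is zero if $i\in I_0$ and a unit if $i\in I_1$, and $\hat Q_i$ is either zero or a unit.
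\item If $i\in I_\infty$, then for some positive integer $l_i$ the functions
$$\xi_i:=P_iQ_i/R_i,\qquad \mu_i:=\eps^{2m_i}R_i/Q_i,\qquad \nu_i:=\eps^{l_i}j_i$$
are units on $\mathcal{W}$. In this case we put $\hat x_i:=(\xi_i,\mu_i,\mu_i^2/\nu_i)$.
\item One can choose two coordinates from each $\hat x_i$ which, together with $b$, define an \'etale map $D\to B\times\C^{2k}$. The chosen coordinates are $\hat Q_i,\hat R_i$ if $i\in I_0$, and they include $\xi_i$ if $i\in I_\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $K:=\C(B)$. Let $\rho$ and the entries of $\Theta_i:=(\kappa_i,\delta_i,\alpha_i,\beta_i)$, for $i=1,\ldots,k$, be independent indeterminates over $K$. By Lemma \ref{lem:cubics}, there are a point $x$ of the generic fibre of $W$ and elements $t_i$, all algebraic over $K(\Theta,\rho)$, such that
$$\rho^{-1}\cdot x_i=(\kappa_it_i+\delta_i,\ t_i^2+\alpha_i,\ t_i^3+\beta_i)\quad\text{for all }i.$$
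The tuple $(x,t)$ has transcendence degree $3k$ over $K(\kappa,\rho)$. Thus we can identify $K(x)$ with $\C(W)$, and $\rho$ is transcendental over this field.

By Puiseux's theorem, there is a positive integer $m$ such that, with $\rho=\eps^{-2m}$, the coordinates of $x$ and $t$ are Laurent series in $\eps^2$ over the algebraic closure of $K(\Theta)$. The order in $\eps$ defines a discrete valuation on $\C(W)(\eps)$, trivial on $K$, with uniformizer $\eps$. We denote residues by a tilde.

Suppose first that $t_i$ has a pole. Then $R_i/Q_i$, $j_i$ and $\xi_i$ have the same leading terms as $\rho t_i$, $576t_i^2/\alpha_i$ and $\kappa_i$, respectively. We put $i$ in $I_\infty$ and choose $m_i,l_i$ so that $\mu_i,\nu_i$ have order zero. The residues of $\xi_i$ and $\mu_i^2/\nu_i$ are then $\kappa_i$ and $\alpha_i/576$.

Suppose now that $t_i$ has no pole. Put $m_i:=m$, and let $\tilde x_i$ be the residue of $\rho^{-1}\cdot x_i$. We have
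\begin{equation}\label{eq:theta}
K(\Theta_i)\subseteq K(\tilde x_i,\kappa_i,\tilde t_i),
\end{equation}
so $\tilde x_i$ has transcendence degree at least two over $K$. There are three cases.
\begin{itemize}
\item If $\Delta(\tilde x_i)=0$, then $\tilde t_i$ is algebraic over $K(\Theta_i)$. Since $\alpha_i^3+\beta_i^2\neq0$, we have $\tilde Q_i\tilde R_i\neq0$. Hence $j_i$ has a pole and $\tilde x_i=(\tilde\xi_i\tilde\mu_i,\tilde\mu_i^2,\tilde\mu_i^3)$. We put $i$ in $I_\infty$.
\item If $\Delta(\tilde x_i)\neq0$ and $\tilde P_i=0$, then $\tilde t_i=-\delta_i/\kappa_i$. We put $i$ in $I_0$.
\item In the remaining case we put $i$ in $I_1$.
\end{itemize}

For each $i\notin I_1$ we have found two coordinates of $\hat x_i$, of the form required in (3), whose residues are algebraically independent over $K$ and algebraic over $K(\Theta_i)$. By \eqref{eq:theta}, for $T\subseteq I_1$ the tuple $(\tilde x_i)_{i\in T}$ has transcendence degree at least $2|T|$ over $K(\Theta_i:i\notin I_1)$. Theorem \ref{th:rado} now supplies two coordinates for each $i$ in $I_1$, so that all $2k$ chosen residues are algebraically independent over $K$.

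The residue field therefore has transcendence degree $\dim W$ over $\C$, which is the largest possible. By a theorem of Zariski \cite[Chapter VI, \S14]{ZS}, such a valuation is given by a prime divisor $D$ on a normal variety $\mathcal{W}$ birational to $W\times\C$. All the assertions hold at the generic point of $D$, by construction and by generic smoothness. They hold everywhere after removing from $\mathcal{W}$ a closed subset that does not contain $D$.
\end{proof}

\section{Solutions near the real line}\label{sec:near}

The following result plays the role that \cite[Proposition 4.1]{EH} plays for $j$ alone.

\begin{prop}\label{prop:near}
Let $W\subseteq B\times(\C^3)^k$ be a broad family. There is a non-empty Zariski open subset $B^\circ$ of $B$ such that, for every $b$ in $B^\circ$, almost every $\lambda$ in $(\C^\times)^k$ has the following property. For every holomorphic germ $\psi:(\C^k,0)\to(B,b)$, there are points $\zeta$ in $(\C\setminus\R)^k$, arbitrarily close to $0$, at which the map
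$$\zeta\mapsto\big(\psi(\zeta),E^{\lambda_1}(\zeta_1),\ldots,E^{\lambda_k}(\zeta_k)\big)$$
meets $W$ transversally.
\end{prop}
\begin{proof}
We use the notation of Lemma \ref{lem:divisor}. Let $B^\circ$ be the image of $D$ in $B$, fix $b$ in $B^\circ$, and let $D_b$ be the fibre of $D$. We write $s_i:=1/\lambda_i$, and we put $l_i:=0$ for $i\notin I_\infty$.

\medskip
\emph{Step 1: Local coordinates.}
Near any point of $D$ we can choose holomorphic functions $\hat\tau_i$ and $\hat w_i\neq0$ on $\mathcal{W}$ as follows. For $i\notin I_\infty$ we require
$$(\hat Q_i,\hat R_i)=\big(\hat w_i^4E_4(\hat\tau_i),\,\hat w_i^6E_6(\hat\tau_i)\big).$$
For $i\in I_\infty$, let $q_i=j_i^{-1}+O(j_i^{-2})$ be obtained by inverting the Fourier expansion of $j$. We require
$$q_i=\eps^{l_i}\exp(2\pi\iu\hat\tau_i),\qquad \hat w_i^2=\mu_i\,E_4/E_6,$$
where the Fourier series of $E_4$ and $E_6$ are evaluated at $q_i$. For $\eps=e^{-2\pi L}$, with $L$ real and large, put
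$$\tau_i:=\hat\tau_i+\iu\,l_iL,\qquad w_i:=\eps^{-m_i}\hat w_i.$$
In all cases we have $(Q_i,R_i)=(w_i^4E_4(\tau_i),w_i^6E_6(\tau_i))$. Consequently
\begin{equation}\label{eq:ui}
(s_iP_i,Q_i,R_i)=X(\tau_i,w_i,u_i),\qquad\text{where}\quad u_i:=s_iA_i+v_i,
\end{equation}
with $A_i:=\pi\iu P_i/(6w_i^2)$ and $v_i:=-\pi\iu E_2(\tau_i)/6$.

The functions $A_i$ and $v_i$ extend holomorphically across $D$. On $D$ we have $v_i=v(\hat\tau_i)$ for $i\notin I_\infty$, while $v_i=-\pi\iu/6$ and $A_i=\pi\iu\xi_i/6$ for $i\in I_\infty$. On $D$, the triple $(A_i,\hat\tau_i,\hat w_i)$ is obtained from $\hat x_i$ by a local biholomorphism. Also, $A_i$ is identically zero on $D$ for $i\in I_0$, and has no zeros otherwise.

\medskip
\emph{Step 2: The Jacobian.}
Guided by \eqref{eq:form}, for constant $s$ we consider on $D_b$ the forms
$$\omega_i:=(\dd u_i+u_i^2\dd\hat\tau_i)\wedge\left(\frac{\dd\hat w_i}{\hat w_i}-u_i\,\dd\hat\tau_i\right),\qquad \Omega:=\omega_1\wedge\cdots\wedge\omega_k.$$
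In a chart we identify $\Omega$ with a function $\Omega(y,s)$. It is holomorphic in $y$, polynomial in $s$, and independent of $s_i$ for $i\in I_0$. We claim that for every $y$ it is a non-zero polynomial in $s$.

Put $\vartheta_i:=\dd\hat w_i/\hat w_i-v_i\,\dd\hat\tau_i$. Let $g_i$ be $(\pi\iu/6)^2E_4(\hat\tau_i)$ for $i\notin I_\infty$, and $(\pi\iu/6)^2$ for $i\in I_\infty$. Using \eqref{eq:ramanujan}, and omitting the index $i$, we find
$$\omega=g\,\dd\hat\tau\wedge\vartheta+s\big(\dd A\wedge\vartheta+2Av\,\dd\hat\tau\wedge\vartheta\big)+s^2\big(A^2\dd\hat\tau\wedge\vartheta-A\,\dd A\wedge\dd\hat\tau\big).$$
By Lemma \ref{lem:divisor}(1), either $g$ has no zeros or $\dd\hat\tau=0$. Similarly, either $A$ has no zeros or $\dd A=0$. So at every point the three coefficients of $\omega_i$ span the same space as the products of pairs among $\dd A_i,\dd\hat\tau_i,\dd\hat w_i$. The coefficients of $\Omega$ are the products of one coefficient from each $\omega_i$, so the claim follows from Lemma \ref{lem:divisor}(3).

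\medskip
\emph{Step 3: Choice of half-planes.}
For $i\in I_0$ put $\sigma_i:=1$. By Lemmas \ref{lem:Z} and \ref{lem:divisor}(3), the map $(\hat Q_i,\hat R_i)_{i\in I_0}$ on $D_b$ takes a value in $(Z^1)^{I_0}$. Let $D'$ be a connected component of the corresponding fibre, and put $I':=I_1\cup I_\infty$. The coordinates chosen from the blocks in $I'$ define an \'etale map $D'\to\C^{2|I'|}$.

Given signs $\sigma_i$ for $i\in I'$, define
$$S_i(y,h):=\frac{1}{A_i}\left(\frac{1-\sigma_i\overline{\hat w_i}/\hat w_i}{2\iu\,(\im\hat\tau_i+l_i/h)}-v_i\right),\qquad y\in D',\ h\in\R,$$
where the term $l_i/h$ is absent if $l_i=0$. By (R2), the equation $S_i(y,1/L)=s_i$ says that the row of $(\hat\tau_i+\iu l_iL,\hat w_i,u_i)$ at $y$ lies in $\sqrt{\sigma_i}\,\R^2$.

For $i\in I_1$ we have $S_i=p^{\sigma_i}(\hat Q_i,\hat R_i)/\hat P_i$. For $i\in I_\infty$ the function $S_i$ depends only on $\xi_i$, $\mu_i/|\mu_i|$, $|\nu_i|$ and $h$, and it extends analytically to $h=0$ with $S_i(y,0)=1/\xi_i$. Thus $S=(S_i)_{i\in I'}$ does not depend on the local choices in Step 1. It is real analytic on a connected neighbourhood $\mathcal{N}$ of $D'\times\{0\}$ in $D'\times\R$.

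Fix $(y,h)$ in $\mathcal{N}$ with $h\neq0$, and let $\bar\partial$ act in the variable $y$. The two choices of $\sigma_i$ give two forms $\bar\partial S_i$. Taking their sum and their difference, we see that they span the same space as the conjugates of $\dd\hat\tau_i$ and $\dd\hat w_i$. Every pair among $\dd A_i,\dd\hat\tau_i,\dd\hat w_i$ contains $\dd\hat\tau_i$ or $\dd\hat w_i$. Since $D'\to\C^{2|I'|}$ is \'etale, we can therefore pick one of these two forms for each $i$ in $I'$ and obtain a linearly independent family. By multilinearity, there is a choice of signs for which
$$\bigwedge_{i\in I'}\bar\partial S_i\neq0\quad\text{at }(y,h).$$
We fix these signs. By analyticity, the same form is non-zero on a dense subset of $\mathcal{N}$.

It follows that $\Omega(y,S(y,h))$ does not vanish identically on any non-empty open subset of $\mathcal{N}$. Suppose that it does. Fix a value of $h$, and a ball in $D'$ on which this function vanishes and the forms $\bar\partial S_i$ are independent. By Step 2, there is a non-zero polynomial with holomorphic coefficients on this ball that vanishes at $S(\cdot,h)$. Choose one of least total degree. Applying $\bar\partial$ shows that its partial derivatives with respect to the $s_i$ also vanish at $S(\cdot,h)$, which contradicts minimality.

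\medskip
\emph{Step 4: Choice of $\lambda$.}
Cover $D'$ by countably many relatively compact coordinate balls. On each of them we can write
$$\Omega(y,S(y,h))=h^N\big(\Omega_0(y)+O(h)\big),$$
where $N\geq0$, and $\Omega_0$ is real analytic and not identically zero. The zeros of the functions $\Omega_0$ form a null subset $\Sigma$ of $D'$.

The image of $S(\cdot,0):D'\to\C^{I'}$ has full measure. Indeed, for general values $(\lambda_i)_{i\in I_\infty}$, the subset of $D'$ on which $\xi_i=\lambda_i$ for all $i\in I_\infty$ is non-empty. Its image under $(\hat x_i)_{i\in I_1}$ contains a variety on which two coordinates from each block are algebraically independent. Proposition \ref{prop:real} applies to this variety, and Fubini's theorem gives the assertion.

By Sard's and Fubini's theorems, for almost every $\lambda$ the fibre of $S(\cdot,0)$ over $(s_i)_{i\in I'}$ therefore contains a regular point $y_0$ outside $\Sigma$. (If $I'$ is empty, then $D'$ is a point and every $\lambda$ will do.) Fix such $\lambda$ and $y_0$. The implicit function theorem gives, for small $h>0$, points $y_h$ tending to $y_0$ such that
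\begin{equation}\label{eq:yh}
S_i(y_h,h)=s_i\ \text{ for }i\in I',\qquad |\Omega(y_h,s)|\gg h^N.
\end{equation}

\medskip
\emph{Step 5: Integral rows.}
Let $\psi$ be as in the statement. Near $y_0$, the variety $\mathcal{W}$ is parametrized by the point of $B$, the $2k$ chosen coordinates, which we also denote by $y$, and $\eps$. Put $\eps=e^{-2\pi L}$ and $h=1/L$. We evaluate all functions at $(\psi(\zeta),y,\eps)$, where $(\zeta,y)$ ranges over a fixed small ball $\mathbb{B}$ centred at $(0,y_0)$.

The row of $(\tau_i,w_i,u_i)$ is $\eps^{-m_i}r_i$, where
$$r_i:=\hat w_i\,\big(u_i,\ 1-u_i(\hat\tau_i+\iu\,l_iL)\big).$$
Let $r_i^0$ be given by the same formula with the same $L$, but with $\hat w_i,u_i,\hat\tau_i$ evaluated at $(\psi(\zeta),y,0)$. On $\mathbb{B}$ we have $r_i^0=O(L)$ and $r_i-r_i^0=O(L\eps)$.

We can write $r_i^0(0,y_h)=\sqrt{\sigma_i}\,e_i$ with $e_i$ in $\R^2$. This follows from \eqref{eq:yh} for $i\in I'$, and from the definition of $D'$ for $i\in I_0$. The identity $w=c\tau+d$ shows that $L^{-1}\ll\|e_i\|\ll L$. Hence $H_i:=\eps^{-m_i}\|e_i\|\gg(L\eps)^{-1}$.

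Apply Lemma \ref{lem:matrices} to $\eps^{-m_i}e_i$. We get a matrix $\gamma_i$ in $\mathrm{SL}_2(\Z)$ whose bottom row $(c_i,d_i)$ satisfies
$$\eps^{m_i}(c_i,d_i)=e_i+O(\eps^{1/5}).$$
On $\mathbb{B}$, the real part of $\tau_i$ is bounded and $1\ll\im\tau_i\ll L$. It follows that $|c_i\tau_i+d_i|\gg H_i$, and so
$$\gamma_i\tau_i=O(LH_i^{-1/2})=O(\eps^{1/5}).$$
Now consider on $\mathbb{B}$ the system of $3k$ equations
\begin{equation}\label{eq:system}
\zeta_i-\sigma_i\gamma_i\tau_i=0,\qquad r_i-\sqrt{\sigma_i}\,\eps^{m_i}(c_i,d_i)=0\qquad(i=1,\ldots,k).
\end{equation}
Its left-hand side differs by $O(\eps^{1/5})$ from the map
$$F(\zeta,y):=\big(\zeta_i,\ r_i^0(\zeta,y)-r_i^0(0,y_h)\big)_{i=1}^k.$$
By \eqref{eq:form}, the Jacobian of $F$ at its zero $(0,y_h)$ is $\pm\,\Omega(y_h,s)\prod_i\hat w_i^2$. By \eqref{eq:yh}, this has absolute value $\gg L^{-N}$. Lemma \ref{lem:newton} shows that \eqref{eq:system} has a non-degenerate solution for all large $L$. At this solution $\zeta=O(\eps^{1/5})$, and no $\zeta_i$ is real. By (R1) and \eqref{eq:ui} we have $(s_iP_i,Q_i,R_i)=E(\zeta_i)$, that is, $x_i=E^{\lambda_i}(\zeta_i)$.

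It remains to check transversality. The function $\sigma_i\gamma_i\tau$ and the row are local coordinates on $\C^3$. In these coordinates the curve $E$ is $\zeta_i\mapsto(\zeta_i,\sqrt{\sigma_i}\,(c_i,d_i))$. Thus \eqref{eq:system} is the system $x_i(\psi(\zeta),y,\eps)=E^{\lambda_i}(\zeta_i)$ written in local coordinates. For our fixed $\eps\neq0$, the point of $B$ and $y$ are local coordinates on $W$. So non-degeneracy of the solution is exactly the required transversality.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

To apply Proposition \ref{prop:near}, we need a set of blocks whose values can go to infinity while all the other coordinates stay fixed. The next lemma provides one. A reduction to triangular form through a transcendence basis is also used in \cite{aslanyan}, and the exchange along a shortest cycle is a standard device in matroid intersection. We call $P_i,Q_i,R_i$ the \emph{value coordinates} of the $i$-th block.

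\begin{lem}\label{lem:top}
Let $V\subseteq(\C\times\C^3)^n$ be a broad variety of dimension $3n$, with $n\geq1$. There are a transcendence basis of $\C(V)$ consisting of three coordinates from each block, and a non-empty set $I$ of blocks, with the following property. Every coordinate other than those of $(x_i)_{i\in I}$ is algebraic over the basis elements that do not belong to $(x_i)_{i\in I}$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $I=\{k\}$, and the basis contains $P_k,Q_k,R_k$.
\item[(b)] For every $i$ in $I$, the basis contains $z_i$ and two coordinates of $x_i$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{th:rado}, there is a transcendence basis that omits exactly one coordinate $f_i$ from each block. Choose one for which the set $J:=\{i:f_i=z_i\}$ is as small as possible. We regard the $f_i$ as algebraic functions of the basis.

Introduce an indeterminate $t_v$ for each value coordinate $v$ in the basis. Let $M$ be the $n\times n$ matrix with entries
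$$M_{ik}:=\sum_v t_v\,\frac{\partial f_i}{\partial v},$$
where $v$ runs over the value coordinates of the $k$-th block that belong to the basis. Consider the directed graph on $\{1,\ldots,n\}$ with an edge $i\to k$ whenever $M_{ik}\neq0$. We claim that no closed walk passes through a vertex of $J$.

Take a set $T$ of blocks, and for each $k$ in $T$ a value coordinate $v_k$ of the $k$-th block that belongs to the basis. The coefficient of $\prod_{k\in T}t_{v_k}$ in $\det(1-M)$ is $\pm\det(\partial f_i/\partial v_k)_{i,k\in T}$. If it is non-zero, then replacing the $v_k$ by the $f_k$ gives another transcendence basis, in which $J$ becomes $J\setminus T$. By minimality, $T$ is then disjoint from $J$.

So for $k$ in $J$, the determinant $\det(1-M)$ is unchanged when the $k$-th column of $M$ is replaced by zero. By Cramer's rule, the $(k,k)$ entry of $(1-M)^{-1}$ is $1$. Expanding in powers of the $t_v$, we get $(M^m)_{kk}=0$ for all $m\geq1$.

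Suppose that there is a closed walk through $k$, and let $m$ be the least length of such a walk. In a closed walk of length $m$ starting at $k$, the vertex reached after $r<m$ steps is at distance exactly $r$ from $k$. Hence the walk is determined by its set of vertices. Different walks therefore contribute to $(M^m)_{kk}$ non-zero terms that involve the indeterminates of different sets of blocks. These terms cannot cancel. This contradiction proves the claim.

Let $I$ be a strongly connected component of the graph that receives no edge from outside. For $i\notin I$, the function $f_i$ does not depend on the basis elements in $(x_k)_{k\in I}$. If $I$ is disjoint from $J$, we are in case (b). If $I$ contains a vertex $k$ of $J$, then by the claim $I=\{k\}$ and there is no loop at $k$. So $f_k=z_k$ does not depend on $x_k$ either, and we are in case (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
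After cutting down and shrinking $U$, we may assume that $U$ is smooth of dimension $3n$, and that no $\Delta(x_i)$ has a zero on it. Call a twist \emph{good} for $U$ if $G_{a,\lambda}$ meets $U$ transversally at some point. Good twists form an open set. We prove by induction on $n$ that this set has full measure. The case $n=0$ is trivial. For $n\geq1$ we apply Lemma \ref{lem:top}.

\medskip
\emph{Case} (a). Here $U$ is an open subset of $V'\times\C^3$, where $V'$ is the Zariski closure of the projection that forgets $x_k$. Forgetting $z_k$ as well gives a generically finite map from $V'$ to a broad variety $V''$ of dimension $3(n-1)$. Shrink $V''$ so that it is smooth, and so that each of its points lifts to a point $v'$ in the image of $U$ at which $V'\to V''$ is \'etale.

By induction, almost every twist of the blocks other than $k$ is good for $V''$. Fix such a twist, and lift a transversal intersection point to a point $v'$ as above. The fibre of $U$ over $v'$ is a non-empty Zariski open subset of $\C^3$. The functions $E_4,E_6$ are algebraically independent on each half-plane, and $E_2$ is not identically zero. Hence, for almost every $(a_k,\lambda_k)$, the number $\zeta_k:=z_k(v')-a_k$ is not real and $E^{\lambda_k}(\zeta_k)$ lies in that fibre. This gives a point of $U\cap G_{a,\lambda}$.

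At this point, a common tangent vector vanishes in the blocks other than $k$, by transversality for $V''$. It has $\dd z_k=0$, because $V'\to V''$ is \'etale. Being tangent to the graph, it is zero. By Fubini's theorem, almost every twist is good for $U$.

\medskip
\emph{Case} (b). Let $B$ be a smooth dense open subset of the Zariski closure of the projection that forgets $(x_i)_{i\in I}$. We choose it so that $z_I:=(z_i)_{i\in I}$, together with the basis elements of the blocks outside $I$, defines an \'etale map on $B$, and so that $\Delta(x_i)\neq0$ on $B$ for $i\notin I$. A dense open subset $W$ of $U$ is then a broad family over $B$. Let $B^\circ$ be given by Proposition \ref{prop:near}.

For almost every $a_I$ in $\C^I$, the set $B^\circ\cap\{z_I=a_I\}$ is non-empty. Each of its components is a smooth broad variety of dimension $3(n-|I|)$ in the blocks outside $I$. By induction, for almost every twist of those blocks, the corresponding graph $G'$ meets one of these components transversally at a point $b$.

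By the implicit function theorem, $B$ and $\C^I\times G'$ meet transversally near $b$. Their intersection is parametrized by a holomorphic germ $\psi:(\C^I,0)\to(B,b)$ with $z_I(\psi(\zeta))=a_I+\zeta$. Neither $b$ nor $\psi$ depends on $\lambda_I$. So for almost every $\lambda_I$, Proposition \ref{prop:near} gives a point $\zeta$ at which
$$\zeta\mapsto\big(\psi(\zeta),(E^{\lambda_i}(\zeta_i))_{i\in I}\big)$$
meets $W$ transversally. The image of this point lies in $U\cap G_{a,\lambda}$. A vector tangent there to both $U$ and $G_{a,\lambda}$ is tangent to the image of the displayed map, so it is zero. Fubini's theorem again shows that almost every twist is good. This completes the induction.
\end{proof}

\section{Proofs of Theorems \ref{th:first} and \ref{th:dominant} and of Corollary \ref{cor:approx}}\label{sec:others}

\begin{proof}[Proof of Theorem \ref{th:first}]
Shrink $U$ so that no $y_i(y_i-1728)y_i'$ has a zero on it. The first two formulas in \eqref{eq:jE} identify $U$ with a variety in the coordinates $(z_i,Q_i,R_i)$. Adjoining free coordinates $P_1,\ldots,P_n$ gives a broad variety, to which Theorem \ref{th:main} applies. The projection to $a$ of an open set of twists of full measure is open and of full measure.
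\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:approx}]
Use \eqref{eq:jE} to identify a dense open subset of $V$ with a broad variety in $(\C\times\C^3)^n$. By Theorem \ref{th:main}, this variety meets $G_{a,\lambda}$ for some twist with $|a_i|<\eta$ and $|\lambda_i-1|<3\eta/\pi$ for all $i$. At the corresponding point of $V$ we have $z_i=\zeta_i+a_i$, $y_i=j(\zeta_i)$, $y_i'=j'(\zeta_i)$ and
\[y_i''-j''(\zeta_i)=\frac{\pi\iu}{3}(\lambda_i-1)E_2(\zeta_i)j'(\zeta_i).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dominant}]
Apply Theorem \ref{th:rado} over $\C(z_1,\ldots,z_n)$ and cut down. We find that $U$ contains a broad family $W$ over $B=\C^n$. For almost every $\lambda$, the conclusion of Proposition \ref{prop:near} holds for all $b$ in the countable set $B^\circ\cap\Z^n$. Take $\psi(\zeta)=b+\zeta$. Since $E$ has period one, we get points of $U\cap G_{0,\lambda}$ whose arguments accumulate at $b$. The result follows because $B^\circ\cap\Z^n$ is Zariski dense in $\C^n$.
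\end{proof}

\section{Further directions}\label{sec:further}

The conjecture of Aslanyan and Kirby, on $\C\setminus\R$, asks for the conclusion of Theorem \ref{th:main} at the trivial twist when $V$ is free. Our argument does not reach this particular twist, and the two parameters correspond to different obstacles.

The translation $a$ ensures that an argument determined by the other blocks, as in case (a), is not real and does not give a point on the boundary of $U$. Without derivatives, Aslanyan \cite{aslanyan} treats arguments that are forced towards the real line by means of Ratner's theorems. With derivatives, the values at such an argument tend to infinity at a rate that we cannot choose, and this would have to be reconciled with Lemma \ref{lem:divisor}.

The factor $\lambda$ keeps the intersection point in Proposition \ref{prop:real} away from the boundary, and it provides the regular value in Step 4 of \S\ref{sec:near}. A natural first problem is to prove Proposition \ref{prop:real} for $\lambda=(1,\ldots,1)$, for some choice of signs, when the functions $j_i$ on $Y$ are non-constant and satisfy no modular relation.

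\end{document}
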